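# Deterministic Tokenization with Polylogarithmic Bicriteria Guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a corpus of documents of length at most $M$ and a budget $K$, tokenization asks for a vocabulary of $K$ strings that spells the corpus with as few tokens as possible. For a corpus of total length $n$, the token count is NP-hard to approximate within $n^{1-\varepsilon}$. The best known bicriteria algorithm exceeds both the budget and the optimal count by a factor $\sqrt M\log n$.

We give a deterministic polynomial-time algorithm that uses $O(K\log^2 M)$ strings and $O(\log M)$ times the optimal number of tokens. For every constant $\beta>1$, it reaches $\beta$ times the optimal count with $K\cdot M^{O(1/\beta)}$ strings. We show that $K\cdot M^{\Omega(1/\beta)}$ strings are necessary for polynomial-time algorithms, under the sparse LPN assumption. Long repetitions are the only obstacle: if their exponents are bounded, then $O(K\log^3 M)$ strings suffice to come within $1+\varepsilon$ of the optimal count.

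## 1 Introduction

A tokenizer cuts text into pieces from a fixed vocabulary, and a language model then pays for every piece. Choosing the vocabulary is an optimization problem. Given a corpus and a budget $K$, we must pick $K$ strings so that the documents can be written with as few of these strings and single letters as possible. Whittington, Bachmann and Pimentel [18] call this *direct tokenisation* and prove it NP-complete. We write $n$ for the length of the corpus, $M$ for the length of its longest document, and $\mathrm{OPT}$ for the optimal number of tokens.

Constant-factor approximations are known for the number of symbols *saved* [3, 15]. These say little about the number of tokens that remain when the corpus compresses well. That number admits no constant-factor approximation [13], and Bastan, He, Pavan and Vinodchandran [4] show that even a factor $n^{1-\varepsilon}$ is NP-hard on binary strings (see also [11]).

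These lower bounds hold the algorithm to a vocabulary of size $K$. It is therefore natural to ask for an *$(\alpha,\beta)$-approximation*: at most $\alpha K$ strings that spell the corpus with at most $\beta\cdot\mathrm{OPT}$ tokens. Bastan et al. [4] achieve $\alpha=\beta=\sqrt M\log n$. They obtain polylogarithmic factors for a different problem, in which the budget limits the total length of the vocabulary. For the standard budget, this leaves open whether a polynomial loss is necessary. Table 1 gives an overview.

| Vocabulary $\alpha$ | Tokens $\beta$ | Corpora | Status | Source |
|---|---|---|---|---|
| $1$ | $n^{1-\varepsilon}$ | binary | NP-hard | [4] |
| $\sqrt M\log n$ | $\sqrt M\log n$ | binary | algorithm | [4] |
| $O(\log^2 M)$ | $O(\log M)$ | all | algorithm | Cor. 11 |
| $O(\log^3 M)$ | $O(\log M/\log\log M)$ | all | algorithm | Cor. 11 |
| $O(M^{1/t}\log^3 M)$ | $t+\varepsilon$ | all | algorithm | Cor. 11 |
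| $O(E\log^3 M)$ | $1+\varepsilon$ | no $E$-th powers | algorithm | Cor. 11 |
| $M^{\gamma/\beta}$ | any constant | unary | hard under sparse LPN | Thm. 13 |

*Table 1: Known and new bounds. Here $\varepsilon>0$ and the integer $t\ge1$ are arbitrary constants, and $\gamma>0$ is a fixed constant.*

**Results.** We show that a polynomial loss is not necessary. Our algorithm is deterministic, runs in polynomial time, and works over any alphabet. Our bounds:

- reduce both factors of [4] from $\sqrt M\log n$ to polylogarithmic in $M$, with no dependence on $n$;
- achieve token factor $1+\varepsilon$ with polylogarithmic $\alpha$ when the corpus contains no high powers;
- determine the best vocabulary factor for each constant token factor $\beta>1$ to be $M^{\Theta(1/\beta)}$.

The lower bound in the last item rests on an average-case assumption from cryptography. The algorithms are unconditional.

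**Methodology and contribution.** We adapt the approach of van der Hoog, van der Horst and Ophelders [10] to subtrajectory clustering, where a trajectory is covered by approximate copies of a few reference curves. They first compute one greedy simplification that lines up with every competing solution. They then run greedy set cover on a finite universe of intervals. Finally, they avoid arbitrary reference curves by splitting each one into canonical pieces at power-of-two scales. For us, a vocabulary string plays the role of a reference curve, and its occurrences play the role of the cluster.

Two things change for strings. First, we pay for every occurrence that we use. We handle this by simplifying the corpus against a fractional solution. Integer and linear programs of this kind have been used for string covers [5, 9], pathlet dictionaries [6] and tokenization [17], and our rounding is in the spirit of the filtering of Lin and Vitter [16].

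Second, clusters may overlap, whereas tokens may not. Our main technical step turns any cover into a tokenization by cutting each string at a few canonical positions per scale. These positions come from the synchronizing sets of Kempa and Kociumaka [14]. The idea of cutting consistently near the ends of phrases comes from grammar compression [12]. Periodic overlaps have no canonical cut, and we bridge them with powers of the period. Our lower bound shows that some loss in this case is unavoidable.

## 2 Preliminaries

Letters of a string $w$ are indexed from $0$, and $w[i..j)$ consists of letters $i$ through $j-1$. An *$e$-th power* is a string $u^e$ with $u$ nonempty. Logarithms are binary unless a base is given.

**Periods.** An integer $p\ge 1$ is a *period* of $w$ if letters at distance $p$ in $w$ agree. By the theorem of Fine and Wilf [8], a string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. If $w$ has smallest period $p$ and $|w|\ge2p$, its *root* is the lexicographically least rotation of $w[0..p)$.

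**Fact 1.** *Let $w$ have smallest period $p$, with $|w|\ge 2p$, and root $u$. Every substring of $w$ of length at least $2p$ has smallest period $p$ and root $u$. The occurrences of $u$ in $w$ start exactly at the positions of one residue class modulo $p$ that are at most $|w|-p$.*

*Proof.* No rotation of $w[0..p)$ is a power of a shorter string, since $w$ would then have a smaller period. Hence the $p$ rotations are distinct, which gives the claim on occurrences. Suppose a substring of length at least $2p$ has a period $q<p$. It then has period $\gcd(p,q)$, so its first $p$ letters form a power of a shorter string. These letters are a rotation of $w[0..p)$, a contradiction. ∎

**Input and output.** The input is a list of nonempty documents, of total length $n$ and maximum length $M\ge2$, and an integer $K\ge1$. A *word* is a string of length at least two, and a *vocabulary* is a set of words. Single letters are always available and do not count towards the budget.

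For a vocabulary $V$, let $\mathrm{tok}(V)$ be the least total number of pieces when every document is written as a concatenation of words of $V$ and letters. It can be computed by dynamic programming. We set $\mathrm{OPT}=\min_{|V|\le K}\mathrm{tok}(V)$.

**Covers.** An *occurrence* is a nonempty interval $[i,j)$ of letters in a document $D$. Its *label* is $D[i..j)$.

**Definition 2.** A *cover* by a vocabulary $W$ is a set of occurrences, each labelled by a word of $W$ or by a letter, that together contain every letter of the corpus. Its *size* is the number of occurrences.

A tokenization is thus a cover whose occurrences are disjoint.

## 3 Algorithmic outline

The algorithm has three steps.

1. In Section 4 we solve a linear program and use it to cut the documents greedily into about $\mathrm{OPT}$ blocks. Each block lies inside the tokens of a constant fraction of the fractional solution.
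2. In Section 5 we take the blocks as the universe of a set cover instance. The greedy algorithm finds $O(K\log M)$ words and a cover of size $(1+\varepsilon)\mathrm{OPT}$.
3. In Section 6 we remove the overlaps. For example, `abcd` and `cdef` cover `abcdef`, but one of them must be shortened to tokenize it. Shortening each occurrence as needed could turn one word into $\Theta(M)$ different words. Instead, we give each word a few admissible *entries* and *exits*, and show that every overlap can be resolved with these.

Section 7 combines the steps, and Section 8 proves the lower bound.

## 4 Simplifying the corpus

Our linear program has a variable $f_o\ge0$ for each occurrence $o$, and a variable $y_w\ge0$ for each word $w$ that occurs in the corpus. Below, $x$ ranges over the $n$ letter positions of the corpus. We minimize $\sum_o f_o$ subject to

$$\sum_{o\ni x}f_o\ge1\qquad\text{for all }x,\tag{1}$$

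$$\sum_{o\ni x,\ o\text{ labelled }w}f_o\le y_w\qquad\text{for all }x\text{ and }w,\tag{2}$$

$$\sum_w y_w\le K.\tag{3}$$

An optimal tokenization gives a feasible solution, because exactly one of its tokens contains each position. The program has polynomial size, so we can compute a solution $(f,y)$ with $\sum_o f_o\le\mathrm{OPT}$ in polynomial time.

We say that a word $w$ *covers* an interval of a document if some occurrence labelled $w$ contains that interval.

**Lemma 3.** *For $\theta\in(0,1)$, we can partition the documents into at most $\mathrm{OPT}/(1-\theta)$ intervals, called blocks, such that every block $I$ of length at least two satisfies*
$$\sum_{w\text{ covers }I}y_w\ge\theta .$$

*Proof.* Fix a document $D$. Let $\mu(h)$ be the sum of $f_o$ over the occurrences $o$ in $D$ of the form $[i,h)$. Define the *load* of an interval $[i,j)$ as $\sum_{i<h<j}\mu(h)$, so a single letter has load zero. Going from left to right, we let each block be the longest interval of load at most $1-\theta$ that starts where the previous block ends.

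Every block $[i,j)$ satisfies $\sum_{i<h\le j}\mu(h)\ge1-\theta$. If $j<|D|$, this holds because the block could not be extended. If $j=|D|$, then (1) for the last letter gives $\mu(|D|)\ge1$. These sums range over disjoint sets of values $h$, and over all documents they add up to $\sum_o f_o$. This bounds the number of blocks.

Now let $I=[i,j)$ be a block of length at least two. By (1), the occurrences containing letter $i$ have total weight at least $1$. Those among them that do not contain $I$ end at some $h$ with $i<h<j$, so they have total weight at most $1-\theta$. The occurrences containing $I$ therefore have total weight at least $\theta$. Their labels are words that cover $I$. Grouping them by label and applying (2) at letter $i$ gives the claim. ∎

## 5 The universe $\mathcal U$ and greedy set cover

Let $\varepsilon\in(0,1]$, and apply Lemma 3 with $\theta=\varepsilon/3$. Our universe $\mathcal U$ is the set of blocks of length at least two. We repeatedly pick a word that covers the largest number of uncovered blocks. We may stop before all blocks are covered, since a leftover block costs at most $M$ letters. Stopping early is what removes the dependence on $n$.

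**Lemma 4.** *In polynomial time, we can compute a vocabulary $W$ of $O(\varepsilon^{-1}K\log(M/\varepsilon))$ substrings of the corpus, and a cover by $W$ of size at most $(1+\varepsilon)\mathrm{OPT}$.*

*Proof.* Let $\mathcal U'\subseteq\mathcal U$ be the blocks that are uncovered at the start of a round, and let $c_w$ be the number of them that $w$ covers. Lemma 3 gives $\sum_w y_wc_w\ge\theta|\mathcal U'|$. By (3), some word has $c_w\ge\theta|\mathcal U'|/K$. Each round thus multiplies the number of uncovered blocks by at most $1-\theta/K$.

We stop after $\lceil (K/\theta)\ln(M/\theta)\rceil$ rounds, or earlier if nothing is left. At most $\theta|\mathcal U|/M$ blocks of $\mathcal U$ are then uncovered.

For each covered block, we take one occurrence of a chosen word that contains it. We spell all other blocks with letters. The uncovered blocks of $\mathcal U$ need at most $\theta|\mathcal U|$ letters in total, and every other block contributes one occurrence. The cover therefore has size at most
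$$\frac{1+\theta}{1-\theta}\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}.\qquad∎$$

## 6 From covers to tokenizations

Throughout this section, $W$ is a vocabulary of substrings of the corpus. We fix integers $2\le b\le M+1$ and $t\ge1$ such that no document contains a $b^t$-th power. This condition holds automatically when $b^t>M$.

We call a string *$\tau$-periodic* if it has a period at most $\tau/3$. We use the following result.

**Theorem 5 (Kempa and Kociumaka [14]).** *Given a string $T$ and a positive integer $\tau\le|T|/2$, one can deterministically compute in polynomial time a set $S\subseteq\{0,\dots,|T|-2\tau\}$ of size $O(|T|/\tau)$ with two properties.*

- *Consistency: if $T[i..i+2\tau)=T[j..j+2\tau)$, then $i\in S$ if and only if $j\in S$.*
- *Density: for $0\le i\le|T|-3\tau+1$, the set $S\cap[i,i+\tau)$ is empty if and only if $T[i..i+3\tau-1)$ is $\tau$-periodic.*

**Scales.** The *scales* of a word $w\in W$ are the numbers $\tau\in\{1,2,4,\dots\}$ with $3\tau\le|w|$. There are at most $\log M$ of them. A scale is *top* if $\tau>|w|/12$, so each word has at most two top scales. At scale $\tau$, the *head* of $w$ is $w[0..3\tau-1)$, and its *tail* consists of its last $\min(|w|,6\tau)$ letters.

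Let $\omega_\tau(w)=\lceil\log M\rceil$ if $\tau$ is a top scale of $w$, and let $\omega_\tau(w)=1$ for the other scales of $w$. For each $\tau$ that is a scale of some word, form a string $T_\tau$ by concatenating $\omega_\tau(w)$ copies of the tail of every word $w$ with that scale. Apply Theorem 5 to $T_\tau$ to obtain $S_\tau$.

A string of length $2\tau$ is *marked* if it occurs in $T_\tau$ at a position of $S_\tau$. By consistency, every occurrence of a marked string in $T_\tau$ starts at a position of $S_\tau$.

**Entries and bridge words.** For a scale $\tau$ of $w$, we define a set $\mathrm{In}_\tau(w)$ of positions in $w$.

- Suppose the head is not $\tau$-periodic. Then $\mathrm{In}_\tau(w)$ consists of the smallest $i<\tau$ for which $w[i..i+2\tau)$ is marked, if there is one.
- Suppose the head is $\tau$-periodic, with smallest period $p$ and root $u$. Let $\ell$ be the last position at most $2\tau$ at which $u$ occurs in the head. As $2\tau+p\le3\tau-1$, Fact 1 gives $\ell>2\tau-p$. Then $\mathrm{In}_\tau(w)$ consists of the nonnegative numbers among $\ell,\ell-p,\dots,\ell-(b-1)p$.

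In the second case, we also declare each string $u^{db^i}$ of length at most $2\tau$, with $1\le d<b$ and $i\ge1$, to be a *bridge word* of $w$. In both cases, $\mathrm{In}_\tau(w)$ has at most $b$ elements, all at most $2\tau$.

The *entries* of $w$ are $\mathrm{In}(w)=\{0\}\cup\bigcup_\tau\mathrm{In}_\tau(w)$.

**Exits.** For a scale $\tau$ of $w$, the set $\mathrm{Out}_\tau(w)$ consists of the following positions in $w$.

- The start of every occurrence of a marked string of length $2\tau$ that lies inside the tail.
- For every multiple $g$ of $\tau$ such that $w[g..g+\tau)$ lies inside the tail and is $\tau$-periodic, the first position at least $g$ at which the root of $w[g..g+\tau)$ occurs.

There are at most six positions of the second kind. All positions in $\mathrm{Out}_\tau(w)$ are at least $|w|-6\tau$.

The *exits* of $w$ are $\mathrm{Out}(w)=\{|w|-2,|w|-1,|w|\}\cup\bigcup_\tau\mathrm{Out}_\tau(w)$. We define $\mathrm{Out}^{\mathrm{top}}(w)$ in the same way, with the union over top scales only.

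**Lemma 6.** *Each $w\in W$ has at most $1+b\log M$ entries and at most $2b\log M$ bridge words. Moreover,*
$$\sum_{w\in W}|\mathrm{Out}(w)|=O(|W|\log M)\qquad\text{and}\qquad\sum_{w\in W}|\mathrm{Out}^{\mathrm{top}}(w)|=O(|W|).$$

*Proof.* The bound on entries follows from the definition.

For the bridge words, consider the scales $\tau$ at which the head of $w$ is $\tau$-periodic. The heads are prefixes of one another, so their smallest periods do not decrease with $\tau$. Two heads with the same smallest period have the same root. Let $p_1<\dots<p_r$ be the distinct smallest periods, and let $\tau_j$ be the largest of these scales with period $p_j$.

The head at scale $\tau_j$ is a substring of the head at scale $\tau_{j+1}$, and it has a smaller period. By Fact 1, its length is less than $2p_{j+1}$, which gives $\tau_j<p_{j+1}$. The intervals $[p_j,\tau_j]$ are thus disjoint subsets of $[1,M]$, and so $\sum_j\log(\tau_j/p_j)\le\log M$.

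A bridge word with period $p_j$ needs $b^ip_j\le2\tau_j$. This leaves at most $\log(2\tau_j/p_j)\le2\log(\tau_j/p_j)$ values of $i$, each with fewer than $b$ values of $d$. Summing over $j$ gives the bound.

For the exits, fix $\tau$ and let the sums range over the words with scale $\tau$. Each marked occurrence in the tail of $w$ accounts for $\omega_\tau(w)$ elements of $S_\tau$. Since $|T_\tau|\le6\tau\sum_w\omega_\tau(w)$, we get
$$\sum_w\omega_\tau(w)\,|\mathrm{Out}_\tau(w)|\le|S_\tau|+6\sum_w\omega_\tau(w)=O\Big(\sum_w\omega_\tau(w)\Big).$$
Every word has $\sum_\tau\omega_\tau(w)=O(\log M)$. Summing over $\tau$ therefore gives
$$\sum_w\sum_\tau\omega_\tau(w)\,|\mathrm{Out}_\tau(w)|=O(|W|\log M).$$
The first bound follows because all weights are at least $1$. The second follows because top scales have weight at least $\log M$. ∎

**Resolving one overlap.** The next lemma shows that wherever two words overlap, we can leave the first at an exit and join the second at an entry.

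**Lemma 7.** *Let $A,B\in W$, and suppose that the last $\lambda\ge0$ letters of $A$ equal the first $\lambda$ letters of $B$. Then there are $0\le a\le a'\le\lambda$ such that*

- *$|A|-\lambda+a$ is an exit of $A$,*
- *$a'$ is an entry of $B$, and*
- *$B[a..a')$ is a concatenation of at most $t-1$ bridge words of $B$.*

*Proof.* If $\lambda\le2$, take $a=a'=0$. Otherwise, let $\tau$ be the power of two with $3\tau\le\lambda<6\tau$. It is a scale of both words. The head $H$ of $B$ occurs in $A$ at position $o=|A|-\lambda$, and this occurrence lies inside the tail of $A$.

Suppose first that $H$ is not $\tau$-periodic. Since $H$ occurs in $T_\tau$, density gives an $i<\tau$ such that $H[i..i+2\tau)$ is marked. The smallest such $i$ is an entry of $B$. The same marked string starts at position $o+i$ in the tail of $A$, so $o+i$ is an exit of $A$. Take $a=a'=i$.

Suppose next that $H$ has smallest period $p\le\tau/3$ and root $u$. Let $g$ be the multiple of $\tau$ in $[o,o+\tau)$. The string $A[g..g+\tau)$ lies inside the occurrence of $H$. By Fact 1, it has smallest period $p$ and root $u$. Its first occurrence of $u$ starts before $g+p$ and defines an exit $o+a$ of $A$, with $0\le a<\tau+p$.

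Let $\ell$ be as in the definition of $\mathrm{In}_\tau(B)$. Then $a<\tau+p\le2\tau-p<\ell\le2\tau$. Both $a$ and $\ell$ are starts of occurrences of $u$ in $H$. Hence $H[a..\ell)=u^z$ for an integer $z\ge1$ with $zp\le2\tau$.

This power occurs in the corpus, so $z<b^t$. Write $z=\sum_{i=0}^{t-1}d_ib^i$ in base $b$, and set $a'=\ell-d_0p$. Then $a\le a'\le\lambda$, and $a'$ is an entry of $B$. Finally, $B[a..a')=u^{z-d_0}$ is the concatenation of the bridge words $u^{d_ib^i}$ over all $i\ge1$ with $d_i\neq0$. ∎

**Resolving all overlaps.** We apply Lemma 7 to each pair of consecutive occurrences in a cover.

**Lemma 8.** *Given a cover by $W$ of size $m$, we can compute in polynomial time a vocabulary $V$ with $|V|=O(b|W|\log^2M)$ and $\mathrm{tok}(V)\le tm$.*

*Proof.* Discard occurrences until the cover is minimal. In a given document, let the remaining occurrences be $[s_1,e_1),[s_2,e_2),\dots$, ordered by their starts. By minimality, both the starts and the ends strictly increase. We have $s_{k+1}\le e_k$ because every letter is covered. We also have $e_k<s_{k+2}$, since otherwise occurrence $k+1$ could be discarded. The ranges of positions $[s_{k+1},e_k]$ are therefore pairwise disjoint and ordered by $k$.

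If occurrences $k$ and $k+1$ are both labelled by words, apply Lemma 7 with $\lambda=e_k-s_{k+1}$. We end occurrence $k$ at $s_{k+1}+a$, start occurrence $k+1$ at $s_{k+1}+a'$, and fill the gap with at most $t-1$ bridge words. If either label is a letter, minimality gives $e_k=s_{k+1}$, and we cut there.

All changes for this pair take place within $[s_{k+1},e_k]$, so different pairs do not interfere. Over all documents, we obtain a tokenization with at most $m+(t-1)m$ tokens.

Let $V$ be the set of words that this tokenization uses. Each is a bridge word or a *trimmed word* $w[i..j)$, with $w\in W$, $i\in\mathrm{In}(w)$ and $j\in\mathrm{Out}(w)$. By Lemma 6,
$$|V|\le2b|W|\log M+(1+b\log M)\sum_w|\mathrm{Out}(w)|=O(b|W|\log^2M).\qquad∎$$

Splitting trimmed words in two saves a logarithmic factor in the vocabulary.

**Lemma 9.** *Given a cover by $W$ of size $m$, we can compute in polynomial time a vocabulary $V'$ with $|V'|=O(b|W|\log M)$ and $\mathrm{tok}(V')\le(t+1)m$.*

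*Proof.* Start from the tokenization in the proof of Lemma 8. Consider a trimmed occurrence $w[i..j)$, and let $c=\lfloor|w|/2\rfloor$. If $i\le c\le j$, replace it by $w[i..c)$ and $w[c..j)$, dropping an empty piece. Otherwise keep it. This adds at most $m$ tokens. We count the distinct strings that come from $w$.

- The new pieces account for at most $|\mathrm{In}(w)|+|\mathrm{Out}(w)|$ strings.
- If $i>c$, then $i\in\mathrm{In}_\tau(w)$ for a scale with $2\tau\ge i>|w|/2$. This is a top scale, so there are at most $2b$ such entries. They account for at most $2b|\mathrm{Out}(w)|$ strings.
- If $j<c$ and $j\in\mathrm{Out}_\tau(w)$, then $|w|-6\tau\le j<|w|/2$, so $\tau$ is a top scale. Every exit $j<c$ thus lies in $\mathrm{Out}^{\mathrm{top}}(w)$. These exits account for at most $|\mathrm{In}(w)|\cdot|\mathrm{Out}^{\mathrm{top}}(w)|$ strings.

By Lemma 6, each of these counts sums to $O(b|W|\log M)$ over $W$. So does the number of bridge words. ∎

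## 7 Tokenization

We compute $W$ and a cover with Lemma 4, and remove the overlaps with Lemma 8 or Lemma 9. Every step is deterministic. This proves our main theorem.

**Theorem 10.** *Let $\varepsilon\in(0,1]$. Let $2\le b\le M+1$ and $t\ge1$ be integers such that no document contains a $b^t$-th power. In deterministic polynomial time, we can compute an $(\alpha,\beta)$-approximation with either of the following guarantees:*

1. *$\alpha=O(\varepsilon^{-1}b\log(M/\varepsilon)\log^2M)$ and $\beta=(1+\varepsilon)t$;*
2. *$\alpha=O(\varepsilon^{-1}b\log(M/\varepsilon)\log M)$ and $\beta=(1+\varepsilon)(t+1)$.*

**Corollary 11.** *Fix $\varepsilon>0$ and an integer $t\ge1$. For every corpus, we can compute in deterministic polynomial time*

- *an $(O(\log^2M),\,O(\log M))$-approximation,*
- *an $(O(\log^3M),\,O(\log M/\log\log M))$-approximation, and*
- *an $(O(M^{1/t}\log^3M),\,t+\varepsilon)$-approximation.*

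*If no document contains an $E$-th power, we can compute an $(O(E\log^3M),\,1+\varepsilon)$-approximation.*

*Proof.* For the first two items, use guarantee 2 with $b=2$ and $b=\lceil\log M\rceil+1$, respectively, and with $\lfloor\log_bM\rfloor+1$ in place of $t$. For the third, use guarantee 1 with $b=\lfloor M^{1/t}\rfloor+1$ and accuracy $\min(1,\varepsilon/t)$. For the last claim, use guarantee 1 with $b=\min(E,M+1)$ and $t=1$. ∎

For a constant $\beta>1$, take $t=\lceil\beta\rceil-1$, which satisfies $\beta/2\le t<\beta$. The third item then gives token factor $\beta$ with $\alpha=M^{O(1/\beta)}$.

## 8 A matching lower bound

The factor $M^{1/t}$ in Corollary 11 comes from writing an exponent with $t$ digits. We show that a loss of this form is necessary, already for documents that are powers of one letter.

**Assumption 12 (Sparse LPN).** *There are an integer $k\ge3$ and a constant $\delta\in(0,1/2)$ such that the following holds for every prime $q$ and every constant $\eta\in(0,1/2]$. Let $N=\lceil r^{1+\delta}\rceil$. Let $A\in\mathbb F_q^{N\times r}$ be a uniformly random matrix with $k$ nonzero entries per row, and let $x\in\mathbb F_q^r$ be uniform. Let each entry of $e\in\mathbb F_q^N$ independently be a uniform nonzero element with probability $\eta$, and zero otherwise. Then every randomized polynomial-time algorithm has advantage $o(1/\log r)$ in distinguishing $(A,Ax+e)$ from $(A,z)$, where $z\in\mathbb F_q^N$ is uniform.*

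Assumptions of this type go back to Alekhnovich [1] for $\mathbb F_2$, and are used over larger fields in [2, 7]. Their parameters vary between papers. Our proof uses nothing about the distribution of $A$ except its sparsity.

**Theorem 13.** *Under Assumption 12, there is a constant $\gamma>0$ with the following property. For every constant $\beta\ge1$, no randomized polynomial-time algorithm computes an $(M^{\gamma/\beta},\beta)$-approximation with probability at least $2/3$, even over a one-letter alphabet.*

*Proof.* Let $\gamma=\delta/(8k+26)$, and suppose that such an algorithm exists for some $\beta$. Set $c=8(k+1)$ and $s=\lceil2\beta(k+2)\rceil$. Choose a prime $q$ with $c^{2s+2}\le q\le2c^{2s+2}$, and let $\eta=1/\log q$. All of these are constants. Let $r$ be large and $d=\lfloor\log_cr\rfloor$.

**Two distributions.** Take $d$ samples $Ax+e$ with the same matrix $A$ and with independent secrets and noise. Reading them row by row gives vectors
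$$z_i=\sum_lA_{il}x_l+e_i\in\mathbb F_q^d\qquad(i=1,\dots,N),$$
where $x_l,e_i\in\mathbb F_q^d$. We call this the *planted* case. In the *null* case, the $z_i$ are independent and uniform.

Replace the $d$ samples by uniform vectors one at a time. By this hybrid argument and Assumption 12, a polynomial-time algorithm distinguishes the two cases with advantage at most $d\cdot o(1/\log r)=o(1)$. We construct one with constant advantage.

**The corpus.** Identify $\mathbb F_q$ with $\{0,\dots,q-1\}$. For an integer vector $v=(v_0,\dots,v_{d-1})$, let $\langle v\rangle=\sum_jv_jq^j$, and let $\mathbf 1$ be the all-ones vector. Strings over one letter are determined by their lengths, so we identify the two. Document $i$ has length
$$m_i=\langle z_i\rangle+\langle qk\mathbf 1\rangle ,$$
and the budget is $K=(q+1)r$.

For large $r$ we have $m_i\le(2k+1)q^d\le r^{2s+3}$, using $q^d\le 2^dr^{2s+2}$ and $2^d\le r^{1/5}$. The corpus thus has polynomial size. Since $(2s+3)\gamma/\beta\le\delta/2$, the algorithm's guarantee allows at most $v=\lfloor(q+1)r^{1+\delta/2}\rfloor$ words.

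We run the algorithm and accept if its vocabulary $V$ satisfies $|V|\le v$ and $\mathrm{tok}(V)\le\beta(k+2)N$.

**The planted case.** Over the integers,
$$z_i=\sum_l(A_{il}x_l\bmod q)+e_i-q\kappa_i$$
for a vector of carries $\kappa_i\in\{0,\dots,k\}^d$. Hence
$$m_i=\sum_{l:\,A_{il}\ne0}\langle A_{il}x_l\bmod q\rangle+\langle e_i+q(k\mathbf 1-\kappa_i)\rangle.\tag{4}$$
Call row $i$ *good* if $e_i$ has at most $2\eta d$ nonzero entries. Consider the vocabulary with the following lengths, omitting lengths zero and one.

- All $\langle ax_l\bmod q\rangle$ with $a\in\mathbb F_q\setminus\{0\}$ and $1\le l\le r$. There are at most $(q-1)r$ of these.
- All possible values of the last term of (4) in a good row. Since $q^{2\eta}=4$, there are at most $2^dq^{2\eta d}(k+1)^d=c^d\le r$ of these.
- The $O(\log r)$ powers of two up to $r^{2s+3}$.

This vocabulary has at most $K$ words. By (4), a good row needs at most $k+1$ tokens. Any other row needs $O(\log r)$ tokens, by writing its length in binary.

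By the Chernoff bound, a row fails to be good with probability at most $\exp(-\eta d/3)=r^{-\Omega(1)}$. Such rows therefore need $o(N)$ tokens in expectation. By Markov's inequality, $\mathrm{OPT}\le(k+2)N$ with probability $1-o(1)$. We thus accept with probability at least $2/3-o(1)$.

**The null case.** If we accept, then at least $N/2$ documents use at most $s$ tokens each. Fix a vocabulary of at most $v$ words. At most $(v+2)^s\le r^{2s}$ lengths can be written with at most $s$ of its words and letters.

The lengths $m_i$ are independent, and each is uniform over $q^d\ge(r/c)^{2s+2}\ge r^{2s+1}$ values. The probability that at least $N/2$ of them can be written in this way is therefore at most $2^Nr^{-N/2}$.

Words longer than $r^{2s+3}$ are never used, so only $r^{O(v)}$ vocabularies are relevant. Since $v=o(N)$, a union bound shows that we accept with probability $o(1)$. Together with the planted case, this contradicts Assumption 12. ∎

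## 9 Conclusion

We have shown that polylogarithmic slack in the vocabulary size removes the near-linear inapproximability of tokenization.

**Technical contribution.** Simplification and greedy set cover, in the style of [10], solve the version of the problem in which tokens may overlap. Lemmas 8 and 9 then convert any cover into a tokenization at a polylogarithmic cost in vocabulary. They do not depend on how the cover was found, so they apply equally to faster or heuristic covering algorithms.

**Asymptotic improvements.** Both factors $\sqrt M\log n$ of [4] become polylogarithmic in $M$. For a constant token factor $\beta>1$, Corollary 11 and Theorem 13 show that the best vocabulary factor is $M^{\Theta(1/\beta)}$ under sparse LPN. Under the same assumption, our $1+\varepsilon$ guarantee with polylogarithmic $\alpha$ cannot be extended to all corpora.

**Future work.** For polylogarithmic $\alpha$, our bounds place the best token factor between $\omega(1)$ and $O(\log M/\log\log M)$, and we do not close this gap. We also do not know whether $\log^2M$ is the right vocabulary factor, or whether Theorem 13 follows from a worst-case assumption. Finally, our running time is dominated by a large linear program. A near-linear replacement for Lemma 4 would be a step towards using the method on real corpora.
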